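\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\D}{\mathbf D}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Fefferman--Koll\'ar descent theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section{Introduction}

Fix polynomials $f_1,\dots,f_n$ on $\R^m$. This note is about the following problem.

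\begin{ques}\label{question}
For which continuous functions $\phi$ does the equation
\begin{equation}\label{basic.eq}
\phi=\psi_1f_1+\cdots+\psi_nf_n
\end{equation}
have a continuous solution $\psi=(\psi_1,\dots,\psi_n)$?
\end{ques}

At a point $x$, the equation prescribes the orthogonal projection of $\psi(x)$ to the span of the vector $(f_1(x),\dots,f_n(x))$. Two rules give further information. If the projections of $\psi(x_\nu)$ to subspaces $L_\nu$ are known and $(x_\nu,L_\nu)\to(x,L)$, then the projection of $\psi(x)$ to $L$ is known. If the projections of $\psi(x)$ to $L$ and to $L'$ are known, then so is its projection to $L+L'$. One may have to alternate between the two.

\begin{exmp}[Hochster, see {\cite[3.4]{FK}}]
Consider $xyz=\psi_1x^2+\psi_2y^2+\psi_3xyz^2$. Substitute $(t,\pm t,c)$, divide by $t^2$ and let $t\to0$. We find that $v=\psi(0,0,c)$ satisfies
$$
v_1+v_2\pm c^2v_3=\pm c.
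$$
For $c\neq0$, these two equations together say that the projection of $v$ to the plane spanned by $(1,1,0)$ and $(0,0,1)$ is $(0,0,1/c)$. This has no limit as $c\to0$, so there is no continuous solution.
\end{exmp}

Question \ref{question} grew out of Brenner's work on the continuous closure of ideals \cite{Bre}. Fefferman and Koll\'ar \cite{FK} answered it in two ways. One uses the refinement process of Glaeser \cite{Gla}. The other is their main theorem \cite[Thm.~34]{FK}: after algebraic modifications that do not depend on $\phi$, solvability can be tested on finite sets. We recall the statement in (\ref{main.thm}) and give a new proof of it.

The original proof uses resolution of singularities, Stein factorization, a real substitute for the Galois closure and induction on the dimension of the base. Koll\'ar's version for schemes \cite{Kol} follows a similar plan. The corollary on semialgebraic solutions was later reproved and generalized by Aschenbrenner--Thamrongthanyalak \cite{AT} and by Malagutti \cite{Mal}. Their methods, based on selection theorems and Glaeser refinement, do not produce the algebraic modifications.

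\begin{say}[Outline of the proof]
We look for a proper family of subspaces such that, over each point, one member contains all the others. Once we have it, a solution is obtained by applying Tietze's theorem once for each possible dimension of the subspaces (\ref{criterion}).

Both of the above rules can be carried out algebraically. The difficulty is that new limits call for new sums, which in turn have new limits. The remedy is that {\it in the $k$th round we adjoin only the sums of dimension $>k$, and their limits.} Over any given point, either a subspace of dimension $>k$ appears or nothing changes. As a result, $n$ rounds are enough (\ref{construction}).

Apart from Tietze's theorem, the only outside input is Thom's lemma on polynomial inequalities. It serves to meet a density condition for which \cite{FK} uses resolution.

Several ingredients come from \cite{FK}: fiber products and Grassmannians are used in \cite[45--47]{FK}, and partial solutions are extended and then corrected in \cite[20, 50]{FK}. What I believe to be new is the reduction of the theorem to the two inductions on the rank in (\ref{criterion}) and (\ref{construction}). There is a related count in the $C^1$ extension problem on $\R^n$, where Klartag and Zobin \cite{KZ} showed that about $n$ Glaeser refinements suffice, rather than $2n$.
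\end{say}

\section{Descent problems and scions}

The definitions in this section are those of \cite[25--27, 31--32]{FK}, with the addition of the two point test.

\begin{say}[Conventions]
A {\it variety} is a real algebraic variety, possibly singular or reducible, that can be realized as an algebraic subset of some $\R^m$. This includes real projective varieties. Topological terms refer to the Euclidean topology unless marked Zariski. Of a proper morphism we use only that it is a closed map. The proper morphisms that we construct come from the given one and from projective morphisms by base change, composition and disjoint union.

Vector bundles are algebraic, with fibers over $\K=\R$ or $\C$, and their rank is locally constant. Such a bundle is a subbundle of a trivial one \cite[Sec.~12.1]{BCR}. For the bundle $E$ below we fix an embedding $E\subset X\times\K^N$ and use the standard inner product of $\K^N$. The orthogonal projection onto $E$ is a matrix of regular functions, since it equals $A(A^*A)^{-1}A^*$ for any local frame $A$.
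\end{say}

\begin{defn}
A {\it descent problem} $\D=(p:Y\to X,\ f:p^*E\to F)$ is given by a proper morphism $p$ of varieties, vector bundles $E$ on $X$ and $F$ on $Y$, and an algebraic bundle map $f$. We write $f_y:E_{p(y)}\to F_y$ for the map on fibers and call $\rank f_y$ the {\it rank of the point} $y$. Let $n$ be the (largest) rank of $E$.

A section $\phi\in C^0(Y,F)$ is {\it solvable} if there is a $\psi\in C^0(X,E)$ such that $f(p^*\psi)=\phi$. It passes the {\it finite set test} if, for each finite subset of $Y$, there is a $\psi\in C^0(X,E)$ for which this equation holds on that subset. The problem $\D$ is {\it finitely determined} if every $\phi\in C^0(Y,F)$ that passes the finite set test is solvable.

The finite set test implies the following {\it two point test}: whenever $p(y)=p(y')=x$, there is a $v\in E_x$ with $f_yv=\phi(y)$ and $f_{y'}v=\phi(y')$.
\end{defn}

\begin{defn}[Scions]\label{scion}
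The {\it scions} of $\D$ are the descent problems obtained from it by finitely many steps of the following types. No step changes $X$ or $E$. In each case we also say what becomes of a section $\phi\in C^0(Y,F)$.
\begin{enumerate}
\item Pull back $F$, $f$ and $\phi$ by a proper morphism $r:Y'\to Y$.
\item Given proper morphisms $r_1,\dots,r_l:Y'\to Y$ with $p\circ r_1=\cdots=p\circ r_l$, pass to $Y'$ with the bundle $\bigoplus_i r_i^*F$, the map $(r_i^*f)_i$ and the section $(r_i^*\phi)_i$.
\item Suppose that $f=j\circ q$ for bundle maps $q:p^*E\to F'$ and $j:F'\to F$, where $j_y$ is injective for all $y$ in a Euclidean dense, Zariski open set $Y^0\subset Y$. Replace $f$ by $q$, and $\phi$ by the section $\phi'\in C^0(Y,F')$ with $j\phi'=\phi$. By density there is at most one such $\phi'$; there may be none.
\end{enumerate}
For a scion $\D_s=(p_s:Y_s\to X,\ f_s:p_s^*E\to F_s)$, the composite of the maps $r$ in (1) and $r_1$ in (2) is the {\it structure map} $r_s:Y_s\to Y$. If $\phi$ survives all the steps, the result is its {\it twisted pull-back} $r_s^{(*)}\phi\in C^0(Y_s,F_s)$.
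\end{defn}

\begin{thm}[Fefferman--Koll\'ar]\label{main.thm}
Every descent problem $\D$ has a finitely determined scion $\D_w$ whose structure map $r_w:Y_w\to Y$ is surjective. For $\phi\in C^0(Y,F)$, the following conditions are equivalent.
\begin{enumerate}
\item $\phi$ is solvable.
\item $r_w^{(*)}\phi$ is defined and solvable.
\item $r_w^{(*)}\phi$ is defined and passes the finite set test.
\end{enumerate}
\end{thm}

For the $\D_w$ constructed below, the two point test already implies solvability. The inductive form of the theorem \cite[Prop.~33]{FK} follows by taking the subvariety $Z$ there to be empty.

\section{A local test and reduction steps}

\subsection{Orthogonal problems}

\begin{defn}
A descent problem is {\it orthogonal} if $F$ is a subbundle of $p^*E$ and each $f_y$ is the orthogonal projection of $E_{p(y)}$ onto $F_y$. The rank of $y$ is then $\dim F_y$, a locally constant function. We call $t\in Y$ a {\it top point} if $F_y\subset F_t$ for every $y$ with $p(y)=p(t)$.
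\end{defn}

\begin{lem}\label{tietze}
Let $g:Z\to X$ be proper and let $\sigma\in C^0(Z,g^*E)$ be constant on the fibers of $g$. Then $\sigma=g^*\chi$ for some $\chi\in C^0(X,E)$.
\end{lem}

\begin{proof}
Since $g$ is a closed map, $g(Z)$ is closed and has the quotient topology. Thus $\sigma$ descends to a continuous map $g(Z)\to\K^N$. Extend it to $X$ by Tietze's theorem and project to $E$.
\end{proof}

\begin{prop}\label{criterion}
Let $\D$ be an orthogonal problem with a top point in every nonempty fiber of $p$. Then every $\phi\in C^0(Y,F)$ that passes the two point test is solvable.
\end{prop}

\begin{proof}
Let $Y_{\geq k}\subset Y$ be the closed subvariety of points of rank $\geq k$. By descending induction on $k$ we find $\psi_k\in C^0(X,E)$ such that $f(p^*\psi_k)=\phi$ on $Y_{\geq k}$. Then $\psi_0$ is a solution. Since $Y_{\geq n+1}$ is empty, we can start with $\psi_{n+1}=0$.

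Given $\psi_{k+1}$, set $\sigma=\phi-f(p^*\psi_{k+1})$. This section of $F\subset p^*E$ vanishes on $Y_{\geq k+1}$ and passes the two point test. Let $y\in Y_{\geq k}$ and let $t$ be a top point in its fiber. Choose $v$ with $f_yv=\sigma(y)$ and $f_tv=\sigma(t)$.
\begin{itemize}
\item If $t$ has rank $k$, then $F_y=F_t$, so $\sigma(y)=\sigma(t)$.
\item If $t$ has rank $>k$, then $\sigma(t)=0$. Thus $v\perp F_t\supset F_y$, so $\sigma(y)=0=\sigma(t)$.
\end{itemize}
Hence $\sigma$ is constant on the fibers of $Y_{\geq k}\to X$. By (\ref{tietze}) there is a $\chi\in C^0(X,E)$ with $p^*\chi=\sigma$ on $Y_{\geq k}$. Since $f$ is the identity on $F$, we also have $f(p^*\chi)=\sigma$ there. Take $\psi_k=\psi_{k+1}+\chi$.
\end{proof}

\subsection{Constructing scions}

A Zariski dense, Zariski open subset of a real variety need not be Euclidean dense, as step (\ref{scion}.3) requires. To deal with this we use Thom's lemma in several variables and the classical device of adjoining square roots.

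\begin{say}[Thom's lemma, see {\cite[Sec.~9.1]{BCR}}]\label{thom}
Any finite family of polynomials on $\R^m$ can be enlarged to a finite family with the following property. If the set obtained by prescribing a sign ($>0$, $=0$ or $<0$) for each member is nonempty, then its closure is obtained by relaxing the strict inequalities. In particular, every semialgebraic set is a finite union of sets $A$ such that
\begin{align*}
A&=\{h_1=\cdots=h_a=0,\ g_1>0,\dots,g_b>0\},\\
\bar A&=\{h_1=\cdots=h_a=0,\ g_1\geq0,\dots,g_b\geq0\}.
\end{align*}
\end{say}

\begin{lem}\label{cover}
Let $V^0$ be a Zariski open subset of a variety $V$. There is a projective morphism $r:W\to V$ and a Euclidean dense, Zariski open set $W^0\subset W$ such that $r(W^0)=V^0$.
\end{lem}

\begin{proof}
Realize $V$ in $\R^m$ and write $V^0$ as a finite union of sets $A$ as in (\ref{thom}). Note that $\bar A\subset V$. For each $A$ put
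$$
W_A=\bigl\{(z,t)\in V\times\R^b:\ h_1(z)=\cdots=h_a(z)=0,\ \ t_i^2=g_i(z)\mbox{ for all }i\bigr\}.
$$
The equations are monic in the $t_i$, so $W_A$ is Zariski closed in $V\times(\R\mathbb P^1)^b$. Its Zariski open subset $W_A^0=(t_1\cdots t_b\neq0)$ maps onto $A$. Every point of $W_A$ has the form $\bigl(z,\pm\sqrt{g_1(z)},\dots,\pm\sqrt{g_b(z)}\bigr)$ with $z\in\bar A$. Approximating $z$ by points of $A$ and keeping the signs, we see that $W_A^0$ is dense. Take $W=\coprod W_A$ and $W^0=\coprod W_A^0$.
\end{proof}

\begin{lem}[Limits]\label{limits}
For every descent problem $\D$ and every $0\leq d\leq n$ there is an orthogonal scion $\D[d]$, possibly empty, all of whose points have rank $d$, such that the image of its structure map contains every rank $d$ point of $Y$.
\end{lem}

\begin{proof}
View the Grassmannian $G_d$ of $d$-planes in $\K^N$ as the variety of orthogonal projections $P$ of rank $d$. It is a real projective variety. Consider the closed subvariety
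$$
V=\bigl\{(y,P)\in Y\times G_d:\ \im P\subset E_{p(y)}\mbox{ and }f_y\circ P=f_y\mbox{ on }E_{p(y)}\bigr\}.
$$
Let $V^0\subset V$ be the Zariski open set where $f_y$ is injective on $\im P$. Every $y$ of rank $d$ lies under a point of $V^0$: take for $\im P$ the orthogonal complement of $\ker f_y$ in $E_{p(y)}$.

Choose $W\to V$ as in (\ref{cover}) and pull back $\D$ by the projective morphism $W\to Y$. On $W$, the spaces $\im P$ form a rank $d$ subbundle $F'$ of the pull-back of $E$. By the definition of $V$, the pull-back of $f$ factors as $j\circ q$, where $q$ is the orthogonal projection onto $F'$ and $j$ is the restriction of $f$ to $F'$. Since $j$ is injective over $W^0$, step (\ref{scion}.3) applies and gives $\D[d]$.
\end{proof}

\begin{say}[Sums]\label{sums}
Let $\D^{2}$ be the scion obtained by applying (\ref{scion}.2) to the two projections $Y\times_XY\to Y$. The kernel of its map at $(y,y')$ is $\ker f_y\cap\ker f_{y'}$. Thus, if $\D$ is orthogonal, the point $(y,y')$ has rank $\dim(F_y+F_{y'})$.
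\end{say}

\begin{say}[Disjoint unions]\label{unions}
The disjoint union of two scions of $\D$ is a scion of $\D$. To see this, pull back by $Y\amalg Y\to Y$ and work on one summand at a time. Steps (\ref{scion}.1) and (\ref{scion}.3) extend by the identity on the idle summand. In step (\ref{scion}.2), extend each $r_i$ by the identity. This replaces the bundle $F'$ on the idle summand by $(F')^{\oplus l}$, and (\ref{scion}.3) for the diagonal $F'\to(F')^{\oplus l}$ restores it.
\end{say}

\section{Proof of the main theorem}

\begin{prop}\label{construction}
Every descent problem $\D$ has an orthogonal scion with surjective structure map and with a top point in every nonempty fiber.
\end{prop}

\begin{proof}
Using (\ref{limits}--\ref{unions}), define orthogonal scions
$$
\D_0=\coprod_{0\leq d\leq n}\D[d]
\qtq{and}
\D_k=\D_{k-1}\ \amalg\coprod_{k<d\leq n}\bigl(\D_{k-1}^{2}\bigr)[d]
\qtq{for $k=1,\dots,n$.}
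$$
The structure map of $\D_0$ is surjective by (\ref{limits}), hence so is that of every $\D_k$. No point has rank $>n$, so the following shows that $\D_n$ is the required scion.
\medskip

{\it Claim \ref{construction}.1. If a nonempty fiber of $\D_k$ has no point of rank $>k$, then it has a top point.}
\medskip

For $k=0$ all the spaces $F_y$ in such a fiber are zero, and any point will do.

Let $k\geq1$ and suppose that the fiber lies over $x\in X$. The summands added to $\D_{k-1}$ consist of points of rank $>k$, so they have no point over $x$. Thus $\D_k$ and $\D_{k-1}$ have the same fiber over $x$. Moreover, by (\ref{limits}), $\D_{k-1}^2$ has no point of rank $>k$ over $x$. By (\ref{sums}) this means that
$$
\dim(F_y+F_{y'})\leq k\qtq{for all $y,y'$ in the fiber.}
$$
If the fiber has a point $t$ of rank $k$, then $F_y+F_t=F_t$ for all $y$ in it, so $t$ is a top point. Otherwise it has no point of rank $>k-1$, and the claim for $k-1$ applies.
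\end{proof}

\begin{say}[Proof of (\ref{main.thm})]\label{main.pf}
Let $\D_w$ be the scion given by (\ref{construction}). It is finitely determined by (\ref{criterion}), so (2) and (3) are equivalent.

If $\phi=f(p^*\psi)$, then $\phi$ survives each step of (\ref{scion}) and $\psi$ remains a solution; in step (\ref{scion}.3) take $\phi'=q(p^*\psi)$. Thus (1) implies (2). Conversely, if after a step $\psi$ satisfies the equation at some point, then before the step it satisfies the equation at the image of that point; in step (\ref{scion}.3) apply $j$. As $r_w$ is surjective, every solution for $r_w^{(*)}\phi$ is a solution for $\phi$. Thus (2) implies (1).\qed
\end{say}

\section{Other functions and other coefficients}

The proof of (\ref{main.thm}) is now complete. We add that the same argument gives three further results of \cite{FK}. The real analytic and $p$-adic variants indicated in \cite[52, 54]{FK} are not discussed here.

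\begin{say}[Subclasses of continuous functions]
As in \cite[35]{FK}, let $C^*(Z)\subset C^0(Z)$ be vector subspaces that are defined by a local condition and are stable under pull-back and under multiplication by regular functions. Assume also the strong descent property: for every proper $g:Z_1\to Z_2$, a function in $C^*(Z_1)$ that is constant on the fibers of $g$ is pulled back from $C^*(Z_2)$. The examples given in \cite[36]{FK} include the locally H\"older functions.

Then (\ref{main.thm}) holds with $C^*$ in place of $C^0$ throughout, including in the definition of the twisted pull-back, and with the same scion $\D_w$. Indeed, strong descent, applied to each coordinate and followed by the projection to $E$, gives (\ref{tietze}) for $C^*$. All other operations on sections in (\ref{criterion}) and (\ref{main.pf}) are sums, pull-backs and algebraic bundle maps.
\end{say}

\begin{cor}[cf.\ {\cite[29.1]{FK}}]
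If $\phi\in C^0(Y,F)$ is semialgebraic and solvable, then it has a continuous semialgebraic solution.
\end{cor}

\begin{proof}
The section $r_w^{(*)}\phi$ is defined and passes the finite set test. It is semialgebraic, because in (\ref{scion}.3) the graph of $\phi'$ is the closure of $\{(y,u):y\in Y^0,\ j_yu=\phi(y)\}$. A continuous semialgebraic function on a closed semialgebraic subset of $X$ has a continuous semialgebraic extension to $X$ \cite[Prop.~2.6.9]{BCR}. Hence (\ref{tietze}) and (\ref{criterion}) give semialgebraic solutions for semialgebraic data.
\end{proof}

Finally we drop all assumptions on the coefficients. Let $X$ be a metric space and $(H_x)_{x\in X}$ a family of affine subspaces of $\R^n$, where $n\geq 1$. Its {\it Glaeser refinements} are defined by $H_x^0=H_x$ and
$$
H_x^{k+1}=\bigl\{\mu\in H_x^k:\ \dist(\mu,H_{x'}^k)\to0\mbox{ as }x'\to x\bigr\}.
$$
The next criterion is proved in \cite[Sec.~2]{FK} for compact $X$, with $2n+1$ in place of $n+1$.

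\begin{prop}
There is a continuous $\psi:X\to\R^n$ with $\psi(x)\in H_x$ for all $x$ iff all the $H_x^{n+1}$ are nonempty.
\end{prop}

\begin{proof}
If $\psi$ exists, then $\psi(x)\in H_x^k$ for all $k$, by induction.

For the converse, let $G$ be the compact space of all linear subspaces $L\subset\R^n$, and $P_L$ the orthogonal projection onto $L$. A closed set $Y\subset X\times G$, with $F_{(x,L)}=L$, is a topological analog of an orthogonal problem. Since $Y\to X$ is a closed map, the proofs of (\ref{tietze}) and (\ref{criterion}) apply to it.

Let $L_x$ be the orthogonal complement of the direction of $H_x$, and $Y_0$ the closure of $\{(x,L_x):x\in X\}$. Let $Y_k$ be the union of $Y_{k-1}$ and the closure of
$$
\bigl\{(x,L+L'):\ (x,L),(x,L')\in Y_{k-1},\ \dim(L+L')>k\bigr\}.
$$
Claim \ref{construction}.1 holds with the same proof. A point of rank $n$ is a top point, so every fiber of $Y_{n-1}$ has a top point.

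Pick any $\lambda(x)\in H_x^{n+1}$ and set $\phi(x,L)=P_L\lambda(x)$. This passes the two point test. To see that it is continuous on $Y_{n-1}$, call $(x,L)$ {\it $k$-rigid} if $P_L$ is constant on $H_x^k$. Suppose that $k\leq n$ and that $k$-rigid points $(x_\nu,L_\nu)$ converge to $(x,L)$. Every $\mu\in H_x^{k+1}$ is a limit of vectors $\mu_\nu\in H_{x_\nu}^k$, so
$$
P_L\mu=\lim P_{L_\nu}\mu_\nu=\lim\phi(x_\nu,L_\nu).
$$
Thus $(x,L)$ is $(k+1)$-rigid and, taking $\mu=\lambda(x)$, we get $\phi(x_\nu,L_\nu)\to\phi(x,L)$. The points $(x,L_x)$ are $0$-rigid, and $k$-rigidity is preserved by sums and implies $(k+1)$-rigidity. Hence the points of $Y_{k-1}$ are $k$-rigid for $1\leq k\leq n$, and so $\phi$ is continuous on $Y_{n-1}$.

Now (\ref{criterion}) gives a continuous $\psi$ with $P_{L_x}\psi(x)=P_{L_x}\lambda(x)$, that is, $\psi(x)\in H_x$ for all $x$.
\end{proof}

\end{document}
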